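\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[numbers,square,comma,sort&compress]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bff}{\bm{f}}
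\newcommand{\bxi}{\bm{\xi}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\BI}{\bm{I}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BN}{\bm{N}}
\newcommand{\BP}{\bm{P}}
\newcommand{\BQ}{\bm{Q}}
\newcommand{\BU}{\bm{U}}
\newcommand{\BV}{\bm{V}}
\newcommand{\BX}{\bm{X}}
\newcommand{\BY}{\bm{Y}}
\newcommand{\BZ}{\bm{Z}}
\newcommand{\BT}{\bm{\Theta}}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Robust Low-Rank Hankel Matrix Completion with\\ Optimal Sample Complexity in Near-Linear Time}
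\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a rank-$r$, $\mu$-incoherent Hankel matrix from about $m$ randomly chosen values among its $n$ distinct entries, when an adversary corrupts a fraction $\alpha$ of them. We propose Hankel Structured Mirror Descent (HSMD) and prove that it converges linearly to the ground truth if $m\gtrsim\mu c_s r\log n$ and $\alpha\lesssim 1/(\mu c_s r)$, where $c_s$ measures the aspect ratio. Neither condition involves the condition number, and for bounded $\mu c_s$ both are optimal up to constants among all estimators. Earlier robust guarantees need a number of samples at least quadratic in $r$, and the best earlier bound without outliers is $\mu c_s r\log^4 n$. HSMD does not resample, and it reaches accuracy $\varepsilon$ in $n\polylog(n)\log^2(1/\varepsilon)$ arithmetic operations, whatever the rank.
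\end{abstract}

\section{Introduction}\label{sec:intro}
For $n=n_1+n_2-1$, the Hankel mapping $\cH:\C^n\to\C^{n_1\times n_2}$ is given by
\[
[\cH\bx]_{i,j}=x_{i+j-1}.
\]
If $\bx$ is a sum of $r$ complex exponentials, possibly damped, then $\cH\bx$ has rank at most $r$. This makes low-rank Hankel matrices a standard model in magnetic resonance spectroscopy, array processing and system identification. In these applications only part of the signal is recorded, and some of the recorded values are grossly wrong.

The robust Hankel matrix completion (RHC) problem treats both defects together. We observe
\begin{equation}\label{eq:model}
\Pi_\Omega\by=\Pi_\Omega(\bx^\natural+\bw^\natural),
\end{equation}
where $\cH\bx^\natural$ has rank $r\ge1$, the outlier vector $\bw^\natural$ is sparse, and $\Pi_\Omega$ sets the entries outside $\Omega\subseteq[n]$ to zero. The task is to find $\bx^\natural$.

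Such a signal has $\cO(r)$ degrees of freedom. Nevertheless, the guarantee of Cai, Cai and You \cite{hsgd} for Hankel Structured Gradient Descent (HSGD) asks for at least $r^2\log n$ samples, and so do the other guarantees for RHC that we know of. This paper shows that $r\log n$ is the correct order, that it is compatible with the largest possible fraction of outliers, and that it can be attained in near-linear time.

\subsection{Assumptions and notation}
We work under the three assumptions of \cite{hsgd}.

\begin{assumption}[Bernoulli sampling]\label{a:sampling}
Each index of $[n]$ belongs to $\Omega$ independently with probability $p$. We write $m=pn$.
\end{assumption}

\begin{assumption}[$\mu$-incoherence]\label{a:incoherence}
The signal $\bx^\natural$ is fixed, and the compact SVD $\cH\bx^\natural=\BU\bm\Sigma\BV^*$ satisfies
\[
\max\{\|\BU\|_{2,\infty}^2,\|\BV\|_{2,\infty}^2\}\le \nu/n,\qquad \nu:=\mu c_s r,\qquad c_s:=\max\{n/n_1,n/n_2\}.
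\]
\end{assumption}

\begin{assumption}[$\alpha p$-sparsity]\label{a:sparsity}
$\|\Pi_\Omega\bw^\natural\|_0\le\alpha m$.
\end{assumption}

The positions and values of the outliers are otherwise arbitrary. In particular, they may be chosen with knowledge of $\Omega$ and $\bx^\natural$.

For a matrix, $\|\cdot\|_2$, $\|\cdot\|_\fro$ and $\|\cdot\|_*$ are the spectral, Frobenius and nuclear norms, and $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row. We set $\ip{\BX}{\BY}=\operatorname{tr}(\BX^*\BY)$. The standard basis vectors are $\be_a$, and $\kappa$ is the ratio of the largest to the $r$-th singular value of $\cH\bx^\natural$. Logarithms are natural, and $n\ge3$. The letter $C$ and the symbols $\lesssim$, $\gtrsim$, $\cO(\cdot)$ stand for absolute constants.

\subsection{Related work and main contributions}
Table~\ref{tab:compare} lists the known guarantees. Chen and Chi \cite{emac} proved that Hankel nuclear norm minimization (EMaC) succeeds with $\cO(\nu\log^4n)$ uncorrupted samples. For wrap-around Hankel matrices, a different model, $\log^2n$ suffices in place of $\log^4n$ \cite{ye}. The robust program of \cite{emac} needs a number of samples quadratic in $\nu$. It tolerates a constant fraction of outliers if they are randomly placed, which is impossible under Assumption~\ref{a:sparsity} (Theorem~\ref{thm:lower}). The fast non-convex methods are also at least quadratic in $r$, both without outliers \cite{pgd,fiht} and with them \cite{sap,hsgd,hsnld}. Among these, HSNLD \cite{hsnld} removes $\kappa$ from the convergence rate of HSGD, but not from the conditions on $m$ and $\alpha$.

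Two neighboring problems have seen recent progress. Wu, Cai, Xu and Yang \cite{lrip} recover low-rank Hankel matrices from a number of Gaussian measurements that is nearly linear in $r$. For unstructured matrix completion, near-optimal and optimal rates are obtained in \cite{cly,hariri1,hariri2,yan}. Those results concern independently sampled matrix entries, whereas a sample in \eqref{eq:model} reveals a whole antidiagonal.

\begin{table}[t]
\centering\footnotesize
\caption{Guarantees for Hankel matrix completion, up to constants. Here $\nu=\mu c_sr$, $\Lambda_\varepsilon=\log(1/\varepsilon)$, and $\dagger$ marks an analysis that uses fresh samples in each iteration.}\label{tab:compare}
\smallskip
\begin{tabular}{llll}
\toprule
Method & Samples $m$ & Outlier fraction $\alpha$ & Operations\\
\midrule
EMaC \cite{emac} & $\nu\log^4n$ & $0$ & semidefinite program\\
Robust-EMaC \cite{emac} & $\nu^2\polylog n$ & constant, random support & semidefinite program\\
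PartialSAP$^\dagger$ \cite{sap} & $\nu^2r\Lambda_\varepsilon\log^2n$ & $1/\nu$ & $r^2n\Lambda_\varepsilon\log n$\\
HSGD \cite{hsgd} & $(\nu^2+\nu r\kappa^3)\log n$ & $1/(\nu\kappa^2+\nu\kappa^{3/2}r^{1/2})$ & $\kappa(r^2n+rn\log n)\Lambda_\varepsilon$\\
HSNLD$^\dagger$ \cite{hsnld} & $\nu^2\kappa^4\log n$ & $1/(\nu\kappa^2)$ & $(r^2n+rn\log n)\Lambda_\varepsilon$\\
HSMD (this paper) & $\nu\log n$ & $1/\nu$ & $n\Lambda_\varepsilon^2\polylog n$\\
\bottomrule
\end{tabular}
\end{table}

Our contributions are as follows.
\begin{enumerate}
\item HSMD recovers $\bx^\natural$ from $\cO(\nu\log n)$ samples with a fraction of order $1/\nu$ of adversarial outliers. The same holds for Robust-EMaC with a suitable penalty parameter. Even for $\alpha=0$, this removes a factor $\log^3n$ from the best known bound.
\item For bounded $\mu c_s$, no estimator can improve on either condition by more than a constant factor.
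\item HSMD converges linearly, and its running time is near-linear in $n$ with no dependence on $r$, $\mu$ or $\kappa$. None of these three parameters is an input.
\end{enumerate}

Several ideas come from earlier work. Dual certificates are built by the golfing scheme of Gross \cite{gross}, with repeated trials and unequal batches as in \cite{gross,candesplan}. Chen and Chi \cite{emac} adapted that scheme to Hankel matrices. The dyadic comparison of the nuclear norm with a Fourier norm is motivated by Peller's description of trace class Hankel operators \cite{peller}. Lemma~\ref{lem:sampling} is a constant-factor version of the restricted isometry estimates of \cite{rv,hr}, with covering numbers obtained from a mistake bound as in \cite{zhang}. Restarting a first-order method on a sharp recovery problem follows \cite{rbd,dingwang}, and the fast linear algebra is that of \cite{morf,ba,pan}.

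Two steps are responsible for the optimal logarithm. First, we lift each sample to the central part of its antidiagonal only, so that a row of the matrix meets a bounded number of dyadic scales. Second, we stop golfing at accuracy $1/\polylog n$. We then use these crude certificates to bound the metric entropy of the possible errors, and an independent half of the sample finishes the proof.

\section{Proposed method}\label{sec:method}
Passing to a more nearly square Hankel matrix preserves the bound $\nu/n$ in Assumption~\ref{a:incoherence} (Lemma~\ref{lem:reshape}), and this bound is all that we use. From now on we therefore take
\[
n_1=\lceil n/2\rceil,\qquad n_2=n+1-n_1,
\]
and $\BU,\BV$ refer to this shape. Antidiagonal $a$ then has $\varsigma_a=\min\{a,n+1-a\}$ entries. Put
\[
\cW=\diag(\varsigma_1,\dots,\varsigma_n),\qquad \cG=\cH\cW^{-1},\qquad \bz^\natural=\cW\bx^\natural,\qquad \bff=\Pi_\Omega\cW\by .
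\]
Thus $\cG\bz^\natural=\cH\bx^\natural$, and $\cG^*$ averages a matrix along its antidiagonals. Note that the weights are $\varsigma_a$, not the $\sqrt{\varsigma_a}$ of \cite{hsgd}. Define
\begin{equation}\label{eq:params}
\ell=\lceil16\alpha m+\log n\rceil,\qquad \beta=\sqrt{\ell^{-1}\log n},\qquad \omega=\beta^2m .
\end{equation}
We measure the data misfit by a seminorm that lies between the $\ell_1$ and $\ell_2$ losses. With
\[
\cU=\{\bu\in\C^n:\ \supp\bu\subseteq\Omega,\ \|\bu\|_\infty\le\ell^{-1},\ \|\bu\|_2\le\beta\},
\]
it is
\begin{equation}\label{eq:rho}
\rho(\bv)=\max_{\bu\in\cU}\re\ip{\bu}{\bv}=\min_{\bv'+\bv''=\Pi_\Omega\bv}\big(\ell^{-1}\|\bv'\|_1+\beta\|\bv''\|_2\big).
\end{equation}
The two expressions agree by convex duality. Our loss function is
\[
\Phi(\bz)=\|\cG\bz\|_*+\rho(\bz-\bff).
\]
We minimize it over Fourier coefficients. For $\bc\in\R^{2n}$ let
\[
[\cF\bc]_a=\sum_{j=1}^n(c_j+\mathrm{i}c_{n+j})e^{2\pi\mathrm{i}aj/n},\qquad \tn{\bc}=\|\bc\|_1+\sqrt\omega\,\|\bc\|_2 .
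\]
The map $\cF$ is a real-linear bijection with $\|\cF\bc\|_2=\sqrt n\|\bc\|_2$, and $\cF^*$ denotes its adjoint for $\re\ip{\cdot}{\cdot}$. We write $\bc^\natural=\cF^{-1}\bz^\natural$. The remaining parameters are
\begin{equation}\label{eq:params2}
K=C_1\log^{3/2}n,\qquad \delta=\frac1{8K^2},\qquad \eta=\frac{1}{2^{13}K^3},\qquad t_{\max}=\lceil2^{20}K^4\log n\rceil,
\end{equation}
where $C_1\ge1$ is the absolute constant of Theorem~\ref{thm:sharp}.

\medskip\noindent\textbf{Gradient of the data term.}
A subgradient of $\rho$ at $\bv$ is any maximizer in \eqref{eq:rho}. One is given by $u_a=\sgn(v_a)\min\{\ell^{-1},\lambda|v_a|\}$ for $a\in\Omega$, where $\lambda\in(0,\infty]$ is as large as $\|\bu\|_2\le\beta$ allows. Large residuals are thus clipped, and $\lambda$ is found by sorting.

\medskip\noindent\textbf{Gradient of the Hankel term.}
A subgradient of the nuclear norm at $\BX$ is its polar factor. With $h=1/\log(1/\delta)$, we approximate it by
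\begin{equation}\label{eq:polar}
\cQ_\tau(\BX)=\frac{2h}{\pi}\sum_{j}e^{jh}\BX\big(\BX^*\BX+e^{2jh}\BI\big)^{-1},
\end{equation}
where $j$ runs over the integers with $\delta\tau/8\le e^{jh}\le8\|\BX\|_\fro/\delta$. Only $\cG^*\cQ_\tau(\BX)$ is needed. When $\BX$ is Hankel, each term contributes $\cO(n\log^2n)$ operations to its computation, regardless of the rank (Lemma~\ref{lem:polar}).

\medskip\noindent\textbf{Mirror steps.}
The gradients are accumulated in a dual vector. It is mapped back by applying, entry by entry, the function
\[
\psi(y)=\frac1\omega\log\frac{n+e^{y}}{n+e^{-y}} .
\]
This is a smooth version of the soft thresholding used in linearized Bregman iterations \cite{yin}. After $t_{\max}$ steps the method restarts from the average iterate, with half the radius.

\medskip\noindent\textbf{Initialization.}
The method starts from zero and needs only an initial radius. It is computed from the vector $\bff^{(0)}$ obtained by zeroing the $\lfloor\alpha m\rfloor$ entries of $\bff$ of largest modulus.

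\begin{algorithm}[t]
\caption{Hankel Structured Mirror Descent (HSMD)}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\Omega$, $\bff$, $p$, $\alpha$, and the number of epochs $k_{\max}$.
\State $\bc^{(0)}=\bm0$, \quad $R_0=2K\rho(\bff^{(0)})$
\For{$k=0,\dots,k_{\max}-1$}
\State $\bxi_0=\bm0$, \quad $\tau=R_k/(128Kn)$
\For{$t=0,\dots,t_{\max}-1$}
\State $\bd_t=\psi(\bxi_t)$, \quad $\bz_t=\cF(\bc^{(k)}+R_k\bd_t)$
\State $\bu_t\in\arg\max_{\bu\in\cU}\re\ip{\bu}{\bz_t-\bff}$
\State $\bxi_{t+1}=\bxi_t-\eta\,\cF^*\big(\cG^*\cQ_\tau(\cG\bz_t)+\bu_t\big)$
\EndFor
\State $\bc^{(k+1)}=\bc^{(k)}+R_k\,t_{\max}^{-1}\sum_{t<t_{\max}}\bd_t$, \quad $R_{k+1}=R_k/2$
\EndFor
\State \textbf{Output:} $\bx^{(k_{\max})}=\cW^{-1}\cF\bc^{(k_{\max})}$.
\end{algorithmic}
\end{algorithm}

\subsection{Recovery guarantee}
Let $\cP_{T^\perp}\BZ=(\BI-\BU\BU^*)\BZ(\BI-\BV\BV^*)$ and $\cP_T\BZ=\BZ-\cP_{T^\perp}\BZ$. For $\bg\in\C^n$ define
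\[
E(\bg)=\|\cP_{T^\perp}\cG\bg\|_*+\rho(\bg).
\]
The first theorem says that $\Phi$ grows linearly away from $\bz^\natural$, and that its growth and Lipschitz constants in the norm $\tn{\cdot}$ differ by a factor $\cO(\log^3n)$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $C_0,C_1$ with the following property. Suppose that Assumptions~\ref{a:sampling} and~\ref{a:incoherence} hold and $m\ge C_0\nu\ell$. Then, with probability at least $1-n^{-2}$, all $\bc\in\R^{2n}$ and $\bg=\cF\bc$ satisfy
\begin{gather}
\tn{\bc}\le K E(\bg),\qquad \|\bg\|_\infty\le\tfrac98E(\bg),\label{eq:lowerE}\\
\|\cG\bg\|_*+\rho(\bg)\le K\tn{\bc},\label{eq:lip}
\end{gather}
and, for every $\bw^\natural$ obeying Assumption~\ref{a:sparsity},
\begin{equation}\label{eq:sharp}
\Phi(\bz^\natural+\bg)-\Phi(\bz^\natural)\ge\tfrac14E(\bg).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:sharp}.\end{proof}

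The convergence analysis is deterministic on this event. We count exact arithmetic operations, with comparisons and elementary functions at unit cost.

\begin{theorem}\label{thm:conv}
On the event of Theorem~\ref{thm:sharp} and under Assumption~\ref{a:sparsity}, Algorithm~\ref{alg} satisfies
\[
\tn{\bc^{(k)}-\bc^\natural}\le R_k\le3K\,2^{-k}\rho(\bz^\natural)\qquad\text{for all }k\ge0 .
\]
Epoch $k$ has $\cO(\log^7n)$ steps, each of which takes $\cO\big(n(k+\log n)\log^2n\,\log\log n\big)$ operations.
\end{theorem}
\begin{proof}See Appendix~\ref{app:conv}.\end{proof}

Together they give the main result.

\begin{corollary}\label{cor:main}
Suppose that Assumptions~\ref{a:sampling}--\ref{a:sparsity} hold, for a Hankel matrix of any shape, with
\[
m\ge4C_0\,\mu c_sr\log n\qquad\text{and}\qquad\alpha\le\frac1{32C_0\,\mu c_sr}.
\]
With probability at least $1-n^{-2}$, for every $\varepsilon\in(0,1)$, HSMD finds $\bx$ with $\|\cH\bx-\cH\bx^\natural\|_\fro\le\varepsilon\|\cH\bx^\natural\|_\fro$ in $\cO(\log(n/\varepsilon))$ epochs. The total number of operations is $\cO(n\log^{10}n\,\log^2(n/\varepsilon))$.
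\end{corollary}

Theorem~\ref{thm:sharp} also applies to the convex programs of \cite{emac}, in the nearly square shape.

\begin{corollary}\label{cor:convex}
On the event of Theorem~\ref{thm:sharp} and under Assumption~\ref{a:sparsity}, $\bx^\natural$ is the unique minimizer of the Robust-EMaC objective
\[
\|\cH\bx\|_*+\ell^{-1}\|\Pi_\Omega\cW(\bx-\by)\|_1 .
\]
If $\Pi_\Omega\bw^\natural=\bm0$, it is the unique minimizer of $\|\cH\bx\|_*$ subject to $\Pi_\Omega\bx=\Pi_\Omega\by$. If an arbitrary dense noise $\bm\zeta$ is added to $\by$, then every minimizer $\widehat\bz$ of $\Phi$ satisfies $\|\widehat\bz-\bz^\natural\|_2\le8Kp^{-1/2}\|\Pi_\Omega\cW\bm\zeta\|_2$.
\end{corollary}

The two conditions in Corollary~\ref{cor:main} cannot be relaxed. The example is the Dirac comb, used for the same purpose in \cite{crt}. We say that an estimator \emph{fails} if its relative error is at least $1$.

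\begin{theorem}\label{thm:lower}
Let $1\le r\le n/4$ and $p\le1/2$. There is a signal $\bx$ of Hankel rank $r$ that satisfies Assumption~\ref{a:incoherence} with $\mu=2$ and $c_s\le2$, such that the following hold for every estimator, randomized or not.
\begin{enumerate}
\item If $m\le\frac12r\log n$, then for one of $\bx^\natural=\pm\bx$ it fails with probability at least $1/(2n)$, even without outliers.
\item If $\alpha\ge2/r$, then for one of $\bx^\natural=\pm\bx$ and suitable outliers it fails with probability at least $1/4$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

\begin{remark}\label{rem:mu}
The factor $\mu$ is also needed once dense noise is present. An estimator that fails with probability at most $n^{-2}$ under all noise with $\|\bm\zeta\|_\infty\le\gamma\|\bx^\natural\|_\infty$, where $\gamma\le1/2$, needs $m\gtrsim\nu\log n/\log(1/\gamma)$ and $\alpha\lesssim\log(1/\gamma)/\nu$. Appendix~\ref{app:lower} proves this for $p\le1/2$ and $60r\le\nu\le15n$. We do not claim that $\mu$ is necessary for exact recovery from noiseless data.
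\end{remark}

\begin{remark}
These are guarantees for a new algorithm, not for the iterates of HSGD. The operation count improves on those of \cite{hsgd,hsnld} only when $r$ is larger than a power of $\log(n/\varepsilon)$, or, in the case of \cite{hsgd}, when $\kappa$ is. We have not optimized the constants or the powers of $\log n$ in it, and we report no numerical experiments.
\end{remark}

\section{Concluding remarks}
For incoherent signals, RHC can be solved with $\cO(r\log n)$ samples and a fraction of order $1/r$ of adversarial outliers. Both orders are optimal, both are independent of the condition number, and a first-order method attains them in near-linear time. It remains open whether a factorized method such as HSGD achieves the same sample complexity, and how HSMD behaves in finite precision.

\appendix
\section{Proofs of theoretical results}
Until Appendix~\ref{app:lower} we assume $m\ge C_0\nu\ell$ and write $\theta=\nu/n$, so that
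\begin{equation}\label{eq:standing}
\|\BU\|_{2,\infty}^2,\ \|\BV\|_{2,\infty}^2\le\theta,\qquad p\ge C_0\theta\ell .
\end{equation}
The constant $C_0$ is chosen last, and no other constant depends on it. Since $\nu\ge1$, we have $n\ge C_0$ and $\omega\ge C_0$. Also $\ell\ge\log n$ and $\ell^{-1}\le\beta^2\le1$.

Partition $[n]$ into \emph{blocks}, namely the nonempty sets
\[
\{a\le n_1:L\le\varsigma_a<2L\}\quad\text{and}\quad\{a>n_1:L\le\varsigma_a<2L\},\qquad L=1,2,4,\dots
\]
There are at most $5\log n$ blocks. The antidiagonals in a block $S$ lie in a corner submatrix with row set $I$ and column set $J$, where $|I|,|J|\le2L$. The symbols $L,I,J$ always refer to the block under discussion. We write $\BU_I$ and $\BV_J$ for the corresponding rows of $\BU$ and $\BV$. By \eqref{eq:standing},
\begin{equation}\label{eq:corner}
\|\BU_I\|_\fro^2\le2L\theta,\qquad\|\BV_J\|_\fro^2\le2L\theta .
\end{equation}

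\subsection{Technical lemmas}

\begin{lemma}\label{lem:reshape}
If Assumption~\ref{a:incoherence} holds for some shape, then the singular vectors of the nearly square Hankel matrix satisfy $\|\BU\|_{2,\infty}^2,\|\BV\|_{2,\infty}^2\le\nu/n$ with the same $\nu$.
\end{lemma}
\begin{proof}
Let $\mathcal V_k\subseteq\C^k$ be the column space of the Hankel matrix of $\bx^\natural$ with $k$ rows, and let $\lambda_k=\max\{\|\bv\|_\infty^2:\bv\in\mathcal V_k,\ \|\bv\|_2\le1\}$. For any shape, $\|\BU\|_{2,\infty}^2=\lambda_{n_1}$, and by transposition $\|\BV\|_{2,\infty}^2=\lambda_{n_2}$. Deleting the first or the last entry of a vector in $\mathcal V_{k+1}$ gives a vector in $\mathcal V_k$. Hence $\lambda_{k+1}\le\lambda_k$. Every shape has $\min\{n_1,n_2\}\le\lceil n/2\rceil$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:det}
Every $\bg=\cF\bc$ satisfies
\[
\|\bc\|_1\le\sqrt2\,\|\cG\bg\|_*,\qquad\|\cG\bg\|_*\le5\log n\,\|\bc\|_1,\qquad\|\cP_T\cG\bg\|_*\le7\sqrt{\theta\log n}\,\|\bg\|_2 .
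\]
\end{lemma}
\begin{proof}
We have $\bg=\cH^*\cG\bg$. For unit vectors $\bu,\bv$, the vector $\cH^*(\bu\bv^*)$ is the convolution of $\bu$ and $\overline\bv$. By the Cauchy--Schwarz inequality and Parseval's identity, its complex Fourier coefficients have $\ell_1$ norm at most $1$. Applying this to the SVD of $\cG\bg$ gives the first bound.

For the second, each $\cG\cF\be_j$ is obtained from $\cG\bm1$ by multiplication with diagonal unitary matrices. So it suffices to bound $\|\cG\bm1\|_*$. With $a_0=(n+1)/2$,
\[
\frac1{\varsigma_a}=\frac1a+\frac1{n+1-a}-\frac1{a_0+|a-a_0|}.
\]
Up to reversing rows and columns, the first two terms give submatrices of the $n_2\times n_2$ Hilbert matrix. That matrix is positive definite with trace at most $1+\log n$. By P\'olya's criterion, $y\mapsto a_0/(a_0+|y|)$ is a characteristic function. The third term therefore gives $a_0^{-1}$ times an average of rank-one matrices with unimodular entries, and its nuclear norm is at most $\sqrt{n_1n_2}/a_0\le1$. The total is at most $3+2\log n\le5\log n$.

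For the third, fix a block $S$. The matrix $\BX=\cG\Pi_S\bg$ is supported on $I\times J$, and $\|\BX\|_\fro\le L^{-1/2}\|\Pi_S\bg\|_2$. By \eqref{eq:corner},
\[
\|\cP_T\BX\|_*\le\|\BU^*\BX\|_*+\|\BX\BV\|_*\le(\|\BU_I\|_\fro+\|\BV_J\|_\fro)\|\BX\|_\fro\le2\sqrt{2\theta}\,\|\Pi_S\bg\|_2 .
\]
Sum over the blocks and use the Cauchy--Schwarz inequality.
\end{proof}

A random set is called Bernoulli$(q)$ if it contains each index independently with probability $q$.

\begin{lemma}\label{lem:sampling}
Let $\BY_1,\dots,\BY_n$ be fixed matrices of a common size, with at most $4n$ rows and columns and $\|\BY_a\|_2\le1$. Let $\Lambda$ be Bernoulli$(q)$. With probability at least $1-n^{-3}$, every matrix $\BX$ and the vector $\bg=(\ip{\BY_a}{\BX})_{a\in[n]}$ satisfy
\[
q\|\bg\|_2^2\le C\|\Pi_\Lambda\bg\|_2^2+C\log^3n\,\|\BX\|_*^2,\qquad
\|\Pi_\Lambda\bg\|_2^2\le Cq\|\bg\|_2^2+C\log^3n\,\|\BX\|_*^2 .
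\]
\end{lemma}
\begin{proof}
By homogeneity let $\|\BX\|_*=1$, so that $\|\bg\|_\infty\le1$.

\textbf{Step 1.} For $t\in(0,1]$ we construct a fixed set $\mathcal N_t\subset\C^n$ with $\log|\mathcal N_t|\le Ct^{-2}\log^2n$ that approximates every such $\bg$ within $t/4$ in $\ell_\infty$. Let $k=2\lceil\log(4n)\rceil$, and let $\Psi(\BT)=\frac12\|\BT\|_{S_k}^2$, where $\|\cdot\|_{S_k}$ is the Schatten norm. Then $\|\BY_a\|_{S_k}^2\le3$. Put $\lambda=t/(24k)$ and start from $\BT=\bm0$. As long as some $a$ has $|\ip{\BY_a}{\BX-\nabla\Psi(\BT)}|>t/4$, choose $\gamma\in\{\pm1,\pm\mathrm i\}$ with
\[
\re\ip{\gamma\BY_a}{\BX-\nabla\Psi(\BT)}>t/8,
\]
and replace $\BT$ by $\BT+\lambda\gamma\BY_a$. By Lemma~\ref{lem:bcl}, this decreases $\Psi(\BT)-\re\ip{\BT}{\BX}$ by at least $\lambda t/8-3k\lambda^2/2=\lambda t/16$. That quantity starts at $0$ and is always at least $\frac12\|\BT\|_2^2-\|\BT\|_2\ge-\frac12$. So the process stops within $192k/t^2$ steps, each of which is one of $4n$ possibilities. Let $\mathcal N_t$ consist of the vectors $(\ip{\BY_a}{\nabla\Psi(\BT)})_a$ for all $\BT$ reachable in that many steps.

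\textbf{Step 2.} Let $t$ range over the powers of $2$ in $[1/n,1]$. Apply Lemma~\ref{lem:chernoff} to all the sets $A=\{a:|g_a'|>3t/4\}$ with $\bg'\in\mathcal N_t$. By a union bound, with probability at least $1-n^{-3}$ they all satisfy
\[
q|A|\le2|A\cap\Lambda|+Ct^{-2}\log^2n,\qquad|A\cap\Lambda|\le2q|A|+Ct^{-2}\log^2n .
\]
Given $\bg$, let $A_t$ be the set attached to its approximant in $\mathcal N_t$. Then $\{a:|g_a|>t\}\subseteq A_t\subseteq\{a:|g_a|>t/2\}$, and therefore
\[
\frac14|g_a|^2-n^{-2}\le\sum_tt^2\,\mathbf 1\{a\in A_t\}\le\frac{16}3|g_a|^2\qquad\text{for all }a .
\]
Multiply the two counting inequalities by $t^2$ and sum over the $\cO(\log n)$ values of $t$.
\end{proof}

\subsection{Dual certificates}
For $a\le n_1$, keep the positions $(i,j)$ on antidiagonal $a$ with $\min\{i,j\}\ge a/4$. At least half of the positions are kept. Let $\BB_a$ be constant on them and zero elsewhere, with entries summing to $\varsigma_a$. For $a>n_1$, let $\BB_a$ be $\BB_{n+1-a}$ with its rows and columns reversed. The entries of $\BB_a$ lie in $[0,2]$, and
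\begin{equation}\label{eq:lift}
\ip{\BB_a}{\cG\bg}=\ip{\cH\be_a}{\cG\bg}=g_a .
\end{equation}
Define the norm
\[
\|\bv\|_\diamond=\max\Big\{\theta^{-1}\|\bv\|_\infty,\ \theta^{-1/2}\max_S\|\Pi_S\bv\|_2\Big\}.
\]
For $a\le n_1$, row $i$ meets the support of $\BB_a$ only if $i\le a\le4i$, and this range meets at most three blocks. Counting both corners, each row and each column meets at most six blocks. The matrices $\BB_a\BB_a^*$ and $\BB_a^*\BB_a$ are diagonal, so
\begin{equation}\label{eq:variance}
\Big\|\sum_a|v_a|^2\BB_a\BB_a^*\Big\|_2,\ \Big\|\sum_a|v_a|^2\BB_a^*\BB_a\Big\|_2\le24\theta\|\bv\|_\diamond^2 .
\end{equation}
Let $\cK=\cG^*\cP_T$. For each block $S$, define a Hilbertian seminorm on matrices by
\[
[\BZ]_S^2=L^{-1}\big(\|\BU^*\BZ_{:,J}\|_\fro^2+\|\BZ_{I,:}\BV\|_\fro^2+\|\BU_I\BU^*\BZ\|_\fro^2\big).
\]

\begin{lemma}\label{lem:norms}
The following hold for all matrices $\BZ$, vectors $\bv$, blocks $S$ and indices $a$.
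\begin{enumerate}
\item[(i)] $\|\cK\BZ\|_\diamond\le\sqrt{6/\theta}\,\max_{S'}[\BZ]_{S'}$.
\item[(ii)] $[\BU\BV^*]_S^2\le6\theta$, \ $[\cH\be_a]_S^2\le6\theta$, \ and \ $[\BB_a]_S^2\le24\theta$.
\item[(iii)] $\sum_a|v_a|^2[\BB_a]_S^2\le144\theta^2\|\bv\|_\diamond^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $I\times J$ submatrix of $\cP_T\BZ$ is
\[
\BX=\BU_I(\BU^*\BZ_{:,J})+(\BZ_{I,:}\BV)\BV_J^*-(\BU_I\BU^*\BZ)\BV\BV_J^* .
\]
The three factors in parentheses have Frobenius norms summing to at most $\sqrt{3L}\,[\BZ]_S$. Hence $\|\BX\|_\fro\le\sqrt{3L}\,[\BZ]_S$, and by \eqref{eq:corner} also $\|\BX\|_*\le L\sqrt{6\theta}\,[\BZ]_S$. For $a\in S$, the entry $[\cK\BZ]_a$ is the average of $\BX$ over an antidiagonal of length at least $L$. So $|[\cK\BZ]_a|\le\|\BX\|_*/L$ and $\|\Pi_S\cK\BZ\|_2^2\le\|\BX\|_\fro^2/L$.

(ii) For $\BZ=\BU\BV^*$ the three squared norms are $\|\BV_J\|_\fro^2$, $\|\BU_I\|_\fro^2$ and $\|\BU_I\|_\fro^2$. Suppose instead that $\BZ$ has at most one nonzero entry in each row and column, of modulus at most $\gamma$. Then each of the three is at most $2L\theta\gamma^2$. Take $\gamma=1$ and $\gamma=2$.

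(iii) Let $\|\bv\|_\diamond=1$. Each column of $\BB_a$ has at most one nonzero entry, so $\|\BU^*\BB_a\be_j\|_2^2\le\theta\|\BB_a\be_j\|_2^2$. By \eqref{eq:variance},
\[
\sum_a|v_a|^2\|\BU^*(\BB_a)_{:,J}\|_\fro^2\le\theta\,|J|\cdot24\theta\le48L\theta^2 .
\]
The second term is symmetric to this one. The third contributes
\[
\operatorname{tr}\Big(\BU_I\BU^*\Big(\sum_a|v_a|^2\BB_a\BB_a^*\Big)\BU\BU_I^*\Big)\le24\theta\|\BU_I\|_\fro^2\le48L\theta^2 .\qedhere
\]
\end{proof}

The next lemma is one golfing step. Its batch may be much smaller than $\nu\log n$.

\begin{lemma}\label{lem:step}
There is an absolute constant $A$ with the following property. Let $\|\bv\|_\diamond\le1$ and $\sqrt\ell\le b\le\ell$, and let $\Lambda$ be Bernoulli$(q)$ with $q\ge Ab\theta$. Put $\bu=q^{-1}\Pi_\Lambda\bv$ and $\BN=\sum_a(v_a-u_a)\BB_a$. With probability at least $1-e^{-4b}$,
\begin{equation}\label{eq:good}
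\|\bu\|_\infty\le\frac1{192b},\qquad\|\bu\|_2\le\frac1{192}\sqrt{\frac{\log n}b},\qquad\|\BN\|_2\le\frac\ell{192b},\qquad\|\cK\BN\|_\diamond\le\frac14 .
\end{equation}
\end{lemma}
\begin{proof}
We always have $\|\bu\|_\infty\le\theta/q\le1/(Ab)$. Thus $(Ab)^2\|\bu\|_2^2$ is a sum of independent variables in $[0,1]$. Its mean is at most $5Ab\log n$, because $\|\bv\|_2^2\le5\theta\log n$. By Lemma~\ref{lem:chernoff}, $\|\bu\|_2^2\le12\log n/(Ab)$ except with probability $e^{-Ab}$.

The coefficients $v_a-u_a$ are independent and centered, are bounded by $1/(Ab)$, and have variance at most $|v_a|^2/q$. Apply Lemma~\ref{lem:bernstein}(i), with $R=2/(Ab)$ and with $\sigma^2=24/(Ab)$ from \eqref{eq:variance}. Since $\ell/b\ge1$, the third bound in \eqref{eq:good} fails with probability at most $(n+1)e^{-A\ell/C}$.

Finally, apply Lemma~\ref{lem:bernstein}(ii) to $[\cdot]_S$. By Lemma~\ref{lem:norms} we may take $R=\sqrt{24\theta}/(Ab)$ and $\sigma^2=144\theta/(Ab)$. Hence $[\BN]_S\le\sqrt\theta/10$ except with probability $2e^{-Ab/C}$. If this holds for every block, then $\|\cK\BN\|_\diamond\le\sqrt6/10\le1/4$.

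There are at most $5\log n\le5b^2$ blocks, and $\ell\ge\max\{b,\log n\}$. So for large $A$ the first two bounds in \eqref{eq:good} follow, and the failure probabilities sum to at most $e^{-4b}$.
\end{proof}

\begin{lemma}\label{lem:cert}
The set $\Omega$ can be coupled with a Bernoulli$(p/2)$ set $\Omega_2\subseteq\Omega$ and with an auxiliary random object independent of $\Omega_2$, so that the following holds with probability at least $1-2n^{-3}$. For each $\BZ\in\{\BU\BV^*,\cH\be_1,\dots,\cH\be_n\}$ there are $\bu,\BN,\BN'$ such that
\begin{equation}\label{eq:cert}
\ip{\BZ}{\cP_T\cG\bg}=\ip{\bu}{\bg}+\ip{\BN}{\cP_{T^\perp}\cG\bg}+\ip{\BN'}{\cG\bg}\qquad\text{for all }\bg\in\C^n,
\end{equation}
and $16\bu\in\cU$, $\|\BN\|_2\le\frac1{16}$, $\|\BN'\|_2\le\frac1{16}\ell^{-2}$. This event and the certificates $\bu,\BN,\BN'$ are determined by the auxiliary object.
\end{lemma}
\begin{proof}
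Let $\Lambda_1,\Lambda_2,\dots$ be independent Bernoulli$(q_0)$ sets, where $q_0=2A\theta$. By \eqref{eq:standing}, $\ell q_0\le1$. A union of $b\le\ell$ of these sets is thus Bernoulli$(q)$ with $q\ge bq_0/2=Ab\theta$. Put
\[
j_0=\lceil2\log_2\ell\rceil,\qquad b_j=\big\lceil\max\{2^{-j}\ell,\sqrt\ell\}\big\rceil\quad(0\le j\le j_0).
\]
Then $b_j\le\ell$, and $\sum_jb_j\le C_2\ell$ for an absolute integer $C_2$.

Fix $\BZ$ and let $\bv_0=\cK\BZ$. By Lemma~\ref{lem:norms}, $\|\bv_0\|_\diamond\le6$. At stage $j$ we are given $\bv_j$ with $\|\bv_j\|_\diamond\le6\cdot4^{-j}$. A trial takes the union of the next $b_j$ unused sets and tests \eqref{eq:good} for the vector $4^j\bv_j/6$. We repeat trials until one succeeds. Let $\bu_j$ and $\BN_j$ be the resulting vector and matrix, multiplied by $6\cdot4^{-j}$, and set $\bv_{j+1}=\cK\BN_j$. Then $\|\bv_{j+1}\|_\diamond\le6\cdot4^{-j-1}$. Since $b_j\ge2^{-j}\ell$,
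\[
\|\bu_j\|_\infty\le\frac{2^{-j}}{32\ell},\qquad\|\bu_j\|_2\le\frac{2^{-j}\beta}{32},\qquad\|\BN_j\|_2\le\frac{2^{-j}}{32}.
\]
By \eqref{eq:lift},
\[
\ip{\bv_j}{\bg}=\ip{\bu_j}{\bg}+\ip{\BN_j}{\cG\bg}=\ip{\bu_j}{\bg}+\ip{\BN_j}{\cP_{T^\perp}\cG\bg}+\ip{\bv_{j+1}}{\bg}.
\]
Use the second equality for $j<j_0$ and the first for $j=j_0$. This gives \eqref{eq:cert} with $\bu=\sum_{j\le j_0}\bu_j$, $\BN=\sum_{j<j_0}\BN_j$ and $\BN'=\BN_{j_0}$, and the norm bounds follow.

It remains to count the sets used. Let $G_j$ be the number of trials at stage $j$. Conditionally on the earlier stages, Lemma~\ref{lem:step} gives $\mathbb P(G_j>k)\le e^{-4b_jk}$. Consequently
\[
\mathbb E\big[e^{b_jG_j}\mid\text{earlier stages}\big]\le\sum_{k\ge1}e^{b_jk-4b_j(k-1)}\le e^{2b_j}.
\]
With $B=(2C_2+4)\ell$, Markov's inequality gives $\mathbb P(\sum_jb_jG_j>B)\le e^{-4\ell}\le n^{-4}$. We run the construction for all $n+1$ matrices $\BZ$ on the same sequence. With probability at least $1-2n^{-3}$, every run uses only $(\Lambda_1,\dots,\Lambda_B)$, which is the auxiliary object.

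For large $C_0$ we have $Bq_0\le p/2$. Let $\Omega_2$ be an independent Bernoulli$(p/2)$ set. Then $\Lambda_1\cup\dots\cup\Lambda_B\cup\Omega_2$ is Bernoulli with rate at most $p$, so it can be enlarged to a set with the law of $\Omega$. In particular $\supp\bu\subseteq\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} (sharpness)}\label{app:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We work on the event of Lemma~\ref{lem:cert}. For $\bg=\cF\bc$ write
\[
\BM=\cP_{T^\perp}\cG\bg,\qquad E=E(\bg),\qquad\widetilde E=E+\ell^{-2}\|\cG\bg\|_* .
\]
By \eqref{eq:cert} and \eqref{eq:lift},
\begin{equation}\label{eq:crude}
|\ip{\BU\BV^*}{\cG\bg}|\le\widetilde E/16,\qquad\|\bg\|_\infty\le\|\BM\|_*+\widetilde E/16 .
\end{equation}

\textbf{Step 1.} We bound $\|\bg\|_2$ by $\widetilde E$. If $\Pi_\Omega\bg\ne\bm0$, divide it by $\max\{\ell\|\bg\|_\infty,\beta^{-1}\|\Pi_\Omega\bg\|_2\}$ to get an element of $\cU$. Testing \eqref{eq:rho} with this element and using $\beta^{-2}\le\ell$ gives
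\begin{equation}\label{eq:observed}
\|\Pi_\Omega\bg\|_2^2\le\ell\max\{\|\bg\|_\infty,\rho(\bg)\}^2\le2\ell\widetilde E^2 .
\end{equation}
Let $\Pi_\Omega\bg=\bg'+\bg''$ attain the minimum in \eqref{eq:rho}. Let $\bu^a,\BN^a,\BN'^a$ be the certificate for $\cH\be_a$. Form the block diagonal matrices with four rectangular blocks
\begin{align*}
\BX&=\BM\oplus\ell^{-1}\diag(\bg')\oplus\beta\bg''\oplus\ell^{-2}\cG\bg,\\
\BY_a&=(\cH\be_a+\BN^a)\oplus\ell\diag(\bu^a)\oplus\beta^{-1}\bu^a\oplus\ell^2\BN'^a .
\end{align*}
They have at most $4n$ rows and columns. Moreover $\|\BX\|_*=\widetilde E$ and $\|\BY_a\|_2\le17/16$, and $\ip{\BY_a}{\BX}=g_a$ by \eqref{eq:lift} and \eqref{eq:cert}.

The matrices $\BY_a$ do not depend on $\bg$ and are independent of $\Omega_2$. Condition on them, and apply Lemma~\ref{lem:sampling} to $\frac{16}{17}\BY_a$ and $\Lambda=\Omega_2$. That lemma holds for all $\BX$ at once, so the dependence of $\BX$ on $\Omega$ is harmless. By \eqref{eq:observed}, outside a further event of probability $n^{-3}$, every $\bg$ satisfies
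\begin{equation}\label{eq:l2}
p\|\bg\|_2^2\le C(\ell+\log^3n)\widetilde E^2\le2C\ell\log^2n\,\widetilde E^2 .
\end{equation}

\textbf{Step 2.} We replace $\widetilde E$ by $E$. By Lemma~\ref{lem:det}, \eqref{eq:l2} and \eqref{eq:standing},
\[
\|\cG\bg\|_*\le\|\BM\|_*+7\sqrt{\theta\log n}\,\|\bg\|_2\le\big(1+CC_0^{-1/2}\log^{3/2}n\big)\widetilde E\le\tfrac12\log^{3/2}n\,\widetilde E
\]
for large $C_0$. Since $\ell\ge\log n$, this gives $\ell^{-2}\|\cG\bg\|_*\le\widetilde E/2$, and hence $\widetilde E\le2E$. Now \eqref{eq:crude} becomes
\begin{equation}\label{eq:fine}
|\ip{\BU\BV^*}{\cG\bg}|\le E/8,\qquad\|\bg\|_\infty\le9E/8 .
\end{equation}
Lemma~\ref{lem:det} gives $\|\bc\|_1\le\sqrt2\log^{3/2}n\,E$. From \eqref{eq:l2} we get $\sqrt\omega\|\bc\|_2=\beta\sqrt p\,\|\bg\|_2\le C\log^{3/2}n\,E$. This proves \eqref{eq:lowerE} for large $C_1$.

\textbf{Step 3.} We prove \eqref{eq:lip}. Each entry $[\cF\bc]_a$ is the inner product of a fixed diagonal unitary matrix with $\diag(\bc)$. By Lemma~\ref{lem:sampling} with $\Lambda=\Omega$, outside an event of probability $n^{-3}$,
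\[
\rho(\bg)\le\beta\|\Pi_\Omega\bg\|_2\le C\beta\big(\sqrt m\|\bc\|_2+\log^{3/2}n\,\|\bc\|_1\big)\le C\log^{3/2}n\,\tn{\bc}.
\]
Adding the second bound of Lemma~\ref{lem:det} gives \eqref{eq:lip}. The total failure probability is at most $4n^{-3}\le n^{-2}$.

\textbf{Step 4.} We prove \eqref{eq:sharp}. This step is deterministic. Let $\bs=\Pi_\Omega\cW\bw^\natural$ and $\Gamma=\supp\bs$, so that $\bff=\Pi_\Omega\bz^\natural+\bs$ and $|\Gamma|\le\ell/16$. Let $\bu^\star$ attain the maximum defining $\rho(\bg)$. Let $\bu$ equal $-\ell^{-1}\sgn(\bs)$ on $\Gamma$ and $\bu^\star/2$ off $\Gamma$. Then $\|\bu\|_2^2\le1/(16\ell)+\beta^2/4\le\beta^2$, so $\bu\in\cU$. Therefore
\begin{equation}\label{eq:data}
\rho(\bg-\bs)\ge\re\ip{\bu}{\bg-\bs}\ge\ell^{-1}\|\bs\|_1+\frac12\rho(\bg)-\frac{3|\Gamma|}{2\ell}\|\bg\|_\infty .
\end{equation}
Taking $\bg=\bm0$ and comparing with \eqref{eq:rho} shows that $\rho(\bs)=\ell^{-1}\|\bs\|_1$. The subgradient inequality for the nuclear norm reads
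\[
\|\cG(\bz^\natural+\bg)\|_*\ge\|\cG\bz^\natural\|_*+\re\ip{\BU\BV^*}{\cG\bg}+\|\BM\|_* .
\]
Adding it to \eqref{eq:data} and using \eqref{eq:fine}, we obtain
\[
\Phi(\bz^\natural+\bg)-\Phi(\bz^\natural)\ge\Big(\frac12-\frac18-\frac3{32}\cdot\frac98\Big)E\ge\frac E4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
By \eqref{eq:lowerE} and \eqref{eq:sharp}, $\bz^\natural$ is the unique minimizer of $\Phi$. The Robust-EMaC objective is at least $\Phi(\cW\bx)$, with equality at $\bx^\natural$ because $\rho(\bs)=\ell^{-1}\|\bs\|_1$. This proves the first claim, and the second is its restriction to $\Pi_\Omega\bx=\Pi_\Omega\by$. The noise changes $\Phi$ by at most $\rho(\cW\bm\zeta)$ at every point. So $\bg=\widehat\bz-\bz^\natural$ has $E(\bg)\le8\rho(\cW\bm\zeta)\le8\beta\|\Pi_\Omega\cW\bm\zeta\|_2$. Finally, $\beta\sqrt p\,\|\bg\|_2\le KE(\bg)$ by \eqref{eq:lowerE}.
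\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv} (linear convergence)}\label{app:conv}

\begin{lemma}\label{lem:polar}
Let $\BX$ be an $n_1\times n_2$ Hankel matrix and $\BP=\cQ_\tau(\BX)$. Then $\|\BP\|_2\le2$, and every matrix $\BX'$ satisfies
\begin{equation}\label{eq:approxsub}
\re\ip{\BP}{\BX-\BX'}\ge\|\BX\|_*-\|\BX'\|_*-\delta\|\BX-\BX'\|_*-n\tau .
\end{equation}
The vector $\cG^*\BP$ can be computed with $\cO(n\log^2n)$ operations per term of \eqref{eq:polar}.
\end{lemma}
\begin{proof}
The matrix $\BP$ arises from $\BX$ by replacing each positive singular value $\sigma$ with
\[
\chi(\sigma)=\frac h\pi\sum_j\sech(\log\sigma-jh).
\]
If the sum ran over all integers, then by Poisson summation it would equal $\sum_{k\in\mathbb Z}\sech(\pi^2k/h)\sigma^{2\pi\mathrm ik/h}$. This is within $5\delta^{\pi^2}\le\delta/2$ of $1$. For $\tau\le\sigma\le\|\BX\|_\fro$, the omitted terms have $|\log\sigma-jh|>\log(8/\delta)$. Since $h\le1$, they contribute at most
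\[
\frac{4h}{\pi(1-e^{-h})}\cdot\frac\delta8\le\frac\delta2 .
\]
So $0\le\chi\le1+\delta$ everywhere, and $\chi(\sigma)\ge1-\delta$ for the singular values $\sigma\ge\tau$.

Define $\BP_0$ in the same way as $\BP$, using $1$ for $\sigma\ge\tau$ and $\min\{\chi(\sigma),1\}$ for $\sigma<\tau$. Then $\|\BP_0\|_2\le1$, $\|\BP-\BP_0\|_2\le\delta$ and $\ip{\BP_0}{\BX}\ge\|\BX\|_*-n\tau$. This gives \eqref{eq:approxsub}.

For the cost, reverse the columns of $\BX$, and append a zero row if $n_1<n_2$. The resulting square matrix $\BA$ has a generator of bounded length in the sense of Lemma~\ref{lem:displacement}, because $\nabla\BA$ is supported on at most two rows and one column. For $y>0$, the antidiagonal sums of $\BX(\BX^*\BX+y\BI)^{-1}$ are the diagonal sums of $\BQ=\BA(\BA^*\BA+y\BI)^{-1}$. Lemma~\ref{lem:displacement} computes a generator of bounded length for $\BQ$ in $\cO(n\log^2n)$ operations. Each entry $Q_{i,j}$ is the sum of the entries of $\nabla\BQ$ at $(i,j),(i-1,j-1),\dots$, so
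\[
\sum_{i-j=d}Q_{i,j}=\sum_{i-j=d}\big(n_2+1-\max\{i,j\}\big)[\nabla\BQ]_{i,j}.
\]
The weight depends only on $i$ when $d\ge0$, and only on $j$ when $d<0$. Each rank-one term of $\nabla\BQ$ therefore contributes two cross-correlations, which the FFT evaluates for all $d$ in $\cO(n\log n)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\textbf{Step 1: the initial radius.} Since $\cP_{T^\perp}\cG\bz^\natural=\bm0$, we have $E(\bz^\natural)=\rho(\bz^\natural)$. At most $\lfloor\alpha m\rfloor$ entries of $\bff$ exceed $\|\bz^\natural\|_\infty$ in modulus, so $\|\bff^{(0)}\|_\infty\le\|\bz^\natural\|_\infty$. The vectors $\bff^{(0)}$ and $\Pi_\Omega\bz^\natural$ differ in at most $2\alpha m\le\ell/8$ entries. By \eqref{eq:rho} and \eqref{eq:lowerE},
\[
|\rho(\bff^{(0)})-\rho(\bz^\natural)|\le\tfrac14\|\bz^\natural\|_\infty\le\tfrac12\rho(\bz^\natural).
\]
Hence $\tn{\bc^\natural}\le K\rho(\bz^\natural)\le R_0\le3K\rho(\bz^\natural)$.

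\textbf{Step 2: the search direction.} Suppose that $\tn{\bc^{(k)}-\bc^\natural}\le R_k$. Put
\[
\bd^\star=(\bc^\natural-\bc^{(k)})/R_k,\qquad\Delta_t=\tn{\bd_t-\bd^\star},\qquad\bv=\cF^*\big(\cG^*\cQ_\tau(\cG\bz_t)+\bu_t\big).
\]
Then $\tn{\bd^\star}\le1$ and $\bz_t-\bz^\natural=R_k\cF(\bd_t-\bd^\star)$. By \eqref{eq:approxsub} and the choice of $\bu_t$,
\[
R_k\ip{\bv}{\bd_t-\bd^\star}\ge\Phi(\bz_t)-\Phi(\bz^\natural)-\delta\|\cG(\bz_t-\bz^\natural)\|_*-n\tau .
\]
Theorem~\ref{thm:sharp} and the values of $\delta$ and $\tau$ turn this into
\begin{equation}\label{eq:descent}
\ip{\bv}{\bd_t-\bd^\star}\ge\frac{\Delta_t}{8K}-\frac1{128K}.
\end{equation}
By \eqref{eq:lip}, $\ip{\bv}{\bc}\le2K\tn{\bc}$ for all $\bc$. Let $\widetilde\bv$ consist of the entries of $\bv$ with modulus above $4K$, and zeros elsewhere. Taking $\bc=\widetilde\bv$ gives $\|\widetilde\bv\|_2^2\le\frac12\|\widetilde\bv\|_2^2+2K\sqrt\omega\|\widetilde\bv\|_2$. Thus
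\begin{equation}\label{eq:large}
\|\widetilde\bv\|_2^2\le16K^2\omega .
\end{equation}

\textbf{Step 3: the potential.} The function $\psi$ is odd, and $\omega\psi'(y)=\frac{e^y}{n+e^y}+\frac{e^{-y}}{n+e^{-y}}$. Direct computation, using $x/(1+x)\le\log(1+x)\le x$, gives
\[
0<\psi'\le\frac1\omega,\qquad|\psi''|\le\psi',\qquad\psi'\le|\psi|+\frac2{n\omega},\qquad\omega\psi(y)\ge y-\log(n+1)\ \ \text{for }y\ge0 .
\]
Let $\varphi(y)=\int_0^y\psi$, and define $D_t=\sum_i\varphi(\xi_{t,i})-\ip{\bxi_t}{\bd^\star}$. Then $D_0=0$. The last property of $\psi$ implies
\[
\sup_y\big(yd-\varphi(y)\big)=\int_0^{|d|}\psi^{-1}\le|d|\log(n+1)+\frac{\omega d^2}2 .
\]
Hence $D_t\ge-\log(n+1)-\frac12\ge-2\log n$.

Expand $D_{t+1}$ to second order in each coordinate. Where $|v_i|>4K$, use $\psi'\le1/\omega$ and \eqref{eq:large}. Elsewhere $\eta|v_i|\le1/2$, so $\psi'\le2\psi'(\xi_{t,i})$ between $\xi_{t,i}$ and $\xi_{t+1,i}$. Moreover $\sum_i\psi'(\xi_{t,i})\le\|\bd_t\|_1+4/\omega\le\Delta_t+2$. It follows that
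\[
D_{t+1}-D_t\le-\eta\ip{\bv}{\bd_t-\bd^\star}+\eta^2K^2(16\Delta_t+40)\le-\frac\eta{16K}\Big(\Delta_t-\frac14\Big),
\]
where we used \eqref{eq:descent} and $\eta K^3=2^{-13}$. Summing over $t$ gives
\begin{equation}\label{eq:avg}
\frac1{t_{\max}}\sum_{t<t_{\max}}\Delta_t\le\frac14+\frac{32K\log n}{\eta\,t_{\max}}\le\frac12 .
\end{equation}
By the triangle inequality, $\tn{\bc^{(k+1)}-\bc^\natural}\le R_k/2=R_{k+1}$. The error bound follows by induction.

\textbf{Step 4: the cost.} By \eqref{eq:params2}, $t_{\max}=\cO(\log^7n)$. By \eqref{eq:avg}, $\Delta_t\le t_{\max}$, so
\[
\|\cG\bz_t\|_\fro\le\|\bz_t\|_2\le\sqrt n\,(R_0+t_{\max}R_k).
\]
The sum \eqref{eq:polar} therefore has $\cO((k+\log n)\log\log n)$ terms, and Lemma~\ref{lem:polar} bounds its cost. The rest of a step consists of FFTs, one sort and entrywise operations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
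Since $\ell\le16\alpha m+2\log n$, the hypotheses give $m\ge C_0\nu\ell$. With Lemma~\ref{lem:reshape}, Theorems~\ref{thm:sharp} and~\ref{thm:conv} apply. They yield
\[
\beta\sqrt p\,\|\cW(\bx^{(k)}-\bx^\natural)\|_2\le3K2^{-k}\rho(\bz^\natural)\le3K2^{-k}\beta\|\cW\bx^\natural\|_2 .
\]
We have $p\ge1/n$ and $1\le\varsigma_a\le n$, and $\|\bv\|_2\le\|\cH\bv\|_\fro\le\sqrt n\|\bv\|_2$ for every shape. Hence $\|\cH(\bx^{(k)}-\bx^\natural)\|_\fro\le3Kn^22^{-k}\|\cH\bx^\natural\|_\fro$. Take $k_{\max}=\lceil\log_2(3Kn^2/\varepsilon)\rceil$ and add up the costs of the epochs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} (lower bounds)}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x_a=1$ if $r$ divides $a$, and $x_a=0$ otherwise. The column and row spaces of $\cH\bx$ are spanned by the indicators of the $r$ residue classes modulo $r$. So the rank is $r$, and $\|\BU\|_{2,\infty}^2,\|\BV\|_{2,\infty}^2\le1/\lfloor n_1/r\rfloor\le2c_sr/n$. The support $\Lambda$ of $\bx$ has at most $n/r$ elements.

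The set $\Omega$ misses $\Lambda$ with probability $(1-p)^{|\Lambda|}\ge e^{-2m/r}$, which is at least $1/n$ in the first case. In the second case, Markov's inequality gives $|\Omega\cap\Lambda|\le2m/r\le\alpha m$ with probability at least $1/2$. The adversary may then take $\bw^\natural=-\Pi_\Omega\bx^\natural$. On either event, the data for $\bx$ and for $-\bx$ are both zero. Any output has relative error at least $1$ for one of these two signals, and averaging over the sign proves the theorem.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:mu}]
Put $L=15rn/\nu$, so that $r\le L\le n/4$, and multiply the entries of the comb by $e^{-(a-r)/L}$. The column and row spaces are now spanned by the $r$ damped indicators. In each of them, the first $\lfloor L/r\rfloor$ nonzero entries are within a factor $e$ of the largest. Hence $\|\BU\|_{2,\infty}^2,\|\BV\|_{2,\infty}^2\le2e^2r/L\le\nu/n$. The noise can cancel every entry of modulus at most $\gamma$. The set $\Lambda$ of the remaining entries has size at most $1+(L/r)\log(1/\gamma)\le45(n/\nu)\log(1/\gamma)$. Repeat the argument above with this $\Lambda$.
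\end{proof}

\section{Supporting lemmas}
The following known results were used above.

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $N$ be a sum of independent random variables in $[0,1]$, with $\mathbb EN=\lambda$. For $y\ge0$, each of the events $N>2\lambda+y$ and $\lambda>2N+y$ has probability at most $e^{-y/2}$.
\end{lemma}
This is Markov's inequality applied to $\mathbb E2^N\le e^\lambda$ and $\mathbb Ee^{-N}\le e^{-\lambda/2}$.

\begin{lemma}[Bernstein inequalities]\label{lem:bernstein}
Let $\BX_a$ be finitely many independent centered random $n_1\times n_2$ matrices, and let $\pi(y)=\exp\big(-\frac{y^2/2}{\sigma^2+Ry/3}\big)$ for $y>0$.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1.6]{tropp}} If $\|\BX_a\|_2\le R$, and both $\sum_a\mathbb E\BX_a\BX_a^*$ and $\sum_a\mathbb E\BX_a^*\BX_a$ have spectral norm at most $\sigma^2$, then $\mathbb P(\|\sum_a\BX_a\|_2\ge y)\le(n_1+n_2)\pi(y)$.
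\item[(ii)] {\rm\cite[Theorem 3.4]{pinelis}} If $[\cdot]$ is a Hilbertian seminorm, $[\BX_a]\le R$ and $\sum_a\mathbb E[\BX_a]^2\le\sigma^2$, then $\mathbb P([\sum_a\BX_a]\ge y)\le2\pi(y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{bcl}}]\label{lem:bcl}
For $k\ge2$, the function $\Psi=\frac12\|\cdot\|_{S_k}^2$ on complex matrices satisfies
\[
\Psi(\BT+\BY)\le\Psi(\BT)+\re\ip{\nabla\Psi(\BT)}{\BY}+\tfrac{k-1}2\|\BY\|_{S_k}^2 .
\]
\end{lemma}
In \cite{bcl} this appears in the equivalent form $\Psi(\BT+\BY)+\Psi(\BT-\BY)\le2\Psi(\BT)+(k-1)\|\BY\|_{S_k}^2$.

\begin{lemma}[{\cite{morf,ba}; see \cite[Chapters 1, 4 and 5]{pan}}]\label{lem:displacement}
For a square matrix $\BA$ of order at most $n$, let $[\nabla\BA]_{i,j}=A_{i,j}-A_{i-1,j-1}$, where entries with a zero index are $0$. A \emph{generator of length $d$} for $\BA$ is an expression of $\nabla\BA$ as a sum of $d$ rank-one matrices. From generators of bounded length one can compute generators of bounded length for sums, products and adjoints in $\cO(n\log n)$ operations, and for the inverse of a positive definite matrix in $\cO(n\log^2n)$ operations.
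\end{lemma}

\begin{thebibliography}{99}\small
\bibitem{bcl} K.~Ball, E.~A. Carlen, and E.~H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.}, 115:463--482, 1994.
\bibitem{ba} R.~R. Bitmead and B.~D.~O. Anderson. Asymptotically fast solution of Toeplitz and related systems of linear equations. \emph{Linear Algebra Appl.}, 34:103--116, 1980.
\bibitem{hsgd} H.~Cai, J.-F. Cai, and J.~You. Structured gradient descent for fast robust low-rank Hankel matrix completion. \emph{SIAM J. Sci. Comput.}, 45, 2023. arXiv:2204.03316.
\bibitem{hsnld} H.~Cai, L.~Huang, X.~Lu, and J.~You. Accelerating ill-conditioned Hankel matrix recovery via structured Newton-like descent. arXiv:2406.07409.
\bibitem{cly} J.-F. Cai, X.~Lu, and J.~You. Near-optimal nonconvex matrix completion. arXiv:2609.17048.
\bibitem{pgd} J.-F. Cai, T.~Wang, and K.~Wei. Spectral compressed sensing via projected gradient descent. \emph{SIAM J. Optim.}, 28, 2018.
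\bibitem{fiht} J.-F. Cai, T.~Wang, and K.~Wei. Fast and provable algorithms for spectrally sparse signal reconstruction via low-rank Hankel matrix completion. \emph{Appl. Comput. Harmon. Anal.}, 46, 2019.
\bibitem{candesplan} E.~J. Cand\`es and Y.~Plan. A probabilistic and RIPless theory of compressed sensing. \emph{IEEE Trans. Inf. Theory}, 57, 2011.
\bibitem{crt} E.~J. Cand\`es, J.~Romberg, and T.~Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inf. Theory}, 52, 2006.
\bibitem{emac} Y.~Chen and Y.~Chi. Robust spectral compressed sensing via structured matrix completion. \emph{IEEE Trans. Inf. Theory}, 60, 2014.
\bibitem{dingwang} L.~Ding and A.~L. Wang. Sharpness and well-conditioning of nonsmooth convex formulations in statistical signal recovery. arXiv:2307.06873.
\bibitem{gross} D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inf. Theory}, 57, 2011.
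\bibitem{hariri1} E.~Hariri. Optimal matrix completion. arXiv:2611.40571.
\bibitem{hariri2} E.~Hariri. Optimal sampling and nonconvex recovery for matrix completion. arXiv:2612.47139.
\bibitem{hr} I.~Haviv and O.~Regev. The restricted isometry property of subsampled Fourier matrices. In \emph{Proc. SODA}, 2016.
\bibitem{morf} M.~Morf. Doubling algorithms for Toeplitz and related equations. In \emph{Proc. ICASSP}, 1980.
\bibitem{pan} V.~Y. Pan. \emph{Structured Matrices and Polynomials: Unified Superfast Algorithms}. Birkh\"auser, 2001.
\bibitem{peller} V.~V. Peller. \emph{Hankel Operators and Their Applications}. Springer, 2003.
\bibitem{pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706, 1994.
\bibitem{rbd} V.~Roulet, N.~Boumal, and A.~d'Aspremont. Computational complexity versus statistical performance on sparse recovery problems. arXiv:1506.03295.
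\bibitem{rv} M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 61, 2008.
\bibitem{tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.
\bibitem{lrip} X.~Wu, J.-F. Cai, Z.~Xu, and Z.~Yang. Lifted restricted isometry property and fast algorithm for spectral compressed sensing with near-rank-optimal sample complexity. arXiv:2610.18032.
\bibitem{yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
\bibitem{ye} J.~C. Ye, J.~M. Kim, K.~H. Jin, and K.~Lee. Compressive sampling using annihilating filter-based low-rank interpolation. \emph{IEEE Trans. Inf. Theory}, 63, 2017.
\bibitem{yin} W.~Yin, S.~Osher, D.~Goldfarb, and J.~Darbon. Bregman iterative algorithms for $\ell_1$-minimization with applications to compressed sensing. \emph{SIAM J. Imaging Sci.}, 1, 2008.
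\bibitem{sap} S.~Zhang and M.~Wang. Correction of corrupted columns through fast robust Hankel matrix completion. \emph{IEEE Trans. Signal Process.}, 67, 2019.
\bibitem{zhang} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.}, 2, 2002.
\end{thebibliography}

\end{document}
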